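\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Nonuniqueness of smooth feedback Nash equilibria]
{Linear quadratic differential games: Nonuniqueness of smooth feedback Nash equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ba\c{s}ar and Olsder left open whether the coupled Riccati equations give the only feedback Nash equilibrium of a finite horizon linear quadratic (LQ) differential game. We show that they do not. By dimension reduction and rescaling, we construct a game with positive definite weights, smooth in time and arbitrarily close to those of a team problem, which has a continuum of smooth, globally Lipschitz, nonlinear equilibria. Their costs are unbounded. We further prove that uniqueness holds in a Denjoy--Carleman class if and only if the class is quasianalytic. With controlled diffusion, uniqueness fails even for constant coefficients and strategies analytic in the state.
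\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Linear quadratic (LQ) differential games go back to Starr and Ho \cite{SH69} and Lukes \cite{L71}. They remain the main class of nonzero-sum dynamic games whose feedback Nash equilibria can be computed; see \cite{BO99,E05}. One inserts quadratic value functions into the Hamilton--Jacobi--Bellman (HJB) equations and obtains coupled Riccati ordinary differential equations (ODEs). Work on large populations starts from the same step. Huang and Zhou \cite{HZ20} and Huang and Yang \cite{HY21} characterize the solvability of these ODEs for many players. Cohen and Jian \cite{CJ26} use them to compare closed-loop and open-loop equilibria, and Redaelli \cite{R26} studies their long time behavior.

It is an old question whether this procedure finds all feedback equilibria. In discrete time it does, under an invertibility condition, by backward induction. For continuous time, Ba\c{s}ar and Olsder \cite[discussion following Corollary 6.5]{BO99} record as unresolved whether the HJB system has other, nonlinear, solutions. The closest result is due to Papavassilopoulos and Cruz \cite{PC79}, who prove uniqueness among analytic strategies for games with analytic data. The familiar examples of multiplicity lie outside this setting. Ba\c{s}ar \cite{B77} uses strategies with memory, and Tsutsui and Mino \cite{TM90} use an infinite horizon, where there is no terminal condition. Bressan and Shen \cite{BS04} show that the HJB system may be non-hyperbolic and ill posed; see also \cite{Br11}. This means instability, but it does not produce two solutions with the same data. We know of no earlier work that decides the question.

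We answer it in the class of games for which it was posed, and determine how much regularity restores uniqueness.

\begin{itemize}
\item Theorem \ref{thm:main} gives a game with constant dynamics, constant positive control weights and smooth positive definite state weights, whose Riccati equations are globally solvable. It also has a continuum of nonlinear equilibria that are $C^\infty$, globally Lipschitz, and Gevrey of every order greater than one in the state. The players' weights are arbitrarily close to each other, yet the equilibrium costs are unbounded.
\item Theorem \ref{thm:iff} shows that, for games with continuous coefficients, uniqueness holds in a Denjoy--Carleman class if and only if that class is quasianalytic.
\item Theorem \ref{thm:stoch} gives explicit nonlinear equilibria for a game with three or more players, a scalar state, constant coefficients and a control dependent common noise.
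\end{itemize}

The deterministic examples have at least $21$ players and time-varying weights. In all the examples each cost depends on the other players' controls, as is allowed in \cite{SH69,BO99}. We do not settle the narrower questions for deterministic games with constant coefficients, for two players, or for costs without such cross weights.

Our route loosely resembles the two steps used by Huang and Yang \cite{HY21}, following \cite{HZ20}. They represent the solution of a large coupled system by a few blocks, and rescale the blocks to obtain low dimensional ODEs free of the large parameter. We borrow the general idea of a reduction to a few blocks and apply it to the HJB system itself. Our blocks are discrete Fourier modes in the player index, and they reduce $N$ equations to six complex ones. Our large parameter is a frequency in the aggregate state. After rescaling, three ODEs move a wave from high frequencies to lower ones and erase what is left behind. Infinitely many such moves, accumulating at the terminal time, create a nonzero solution from zero data.

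Several other ideas are borrowed. Passing a solution between frequencies on shrinking time intervals is the method of Pli\'s \cite{P61} and H\"ormander \cite{H75} for linear Cauchy problems. Their coefficients are not analytic in space, whereas ours must be polynomial in the state, so here the nonlinearity has to do this work. M\'etivier \cite{M93} showed that Holmgren's theorem fails for nonlinear systems, using non-analytic Cauchy data. Designed quadratic interactions between frequencies appear in Tao \cite{T16} and in Coiculescu and Palasek \cite{CP25}. Erasing a quantity by computing it a second time comes from reversible computation \cite{Be73}. Our uniqueness proof follows Bang's approach \cite{Ba53} to the Denjoy--Carleman theorem.

\subsection{Organization of the paper}
Section \ref{sec:game} formulates the game, and Section \ref{sec:unique} states the uniqueness criterion. Sections \ref{sec:reduce} and \ref{sec:cascade} carry out the dimension reduction and the rescaling. Section \ref{sec:main} proves the main nonuniqueness theorem. Section \ref{sec:stoch} treats controlled diffusion, and Section \ref{sec:conclusion} collects the conclusions.

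\subsection{Notation}
We write $[x]_M^2=x^TMx$, $\ii=\sqrt{-1}$ and $\log^+=\max(\log,0)$. A dot is a time derivative, and a prime is a derivative in a scalar state variable. A smooth function is \emph{flat} at a point if it vanishes there with all its derivatives. The constant $C$ may change from line to line.

\section{The LQ Nash game}\label{sec:game}

There are $N$ players and a state $X\in\R^d$ with dynamics
\begin{equation}\label{dyn}
\dot X=f(t,X,u):=AX+\sum_{j=1}^NB_ju_j+c .
\end{equation}
Given $X(t)=x$, player $i$ minimizes
\begin{equation}\label{cost}
\begin{split}
&J_i(t,x,u)=\int_t^Tg_i(\tau,X,u)\,d\tau+\tfrac12[X(T)]^2_{Q_{if}},\\
&g_i(t,x,u)=\tfrac12[x]^2_{Q_i}+\sum_{j=1}^N\Big(\tfrac12[u_j]^2_{R_{ij}}+m_{ij}^Tu_j\Big).
\end{split}
\end{equation}
All coefficients are continuous in $t\in[0,T]$. The weights are symmetric, $R_{ii}>0$, and $m_{ii}=0$. The game is in \emph{standard form} if $m_{ij}=0$ and $Q_i,Q_{if},R_{ij}\ge0$ for all $i,j$. This is the class considered in \cite[Corollary 6.5]{BO99}.

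\begin{definition}
A strategy $\hat u_i(t,x)$ is admissible if it is continuous, and is locally Lipschitz and of at most linear growth in $x$, uniformly in $t$. A set of admissible strategies is a feedback Nash equilibrium if
\[
J_i(t,x,\hat u)\le J_i(t,x,u_i,\hat u_{-i})
\]
for all $i$, all $(t,x)$ and all $u_i\in L^2(t,T)$.
\end{definition}

Deviations to other feedback strategies are included, since each of them generates a control in $L^2(t,T)$. The HJB system is
\begin{equation}\label{HJB}
\begin{cases}
-\partial_tV_i=\nabla V_i^Tf(t,x,\hat u)+g_i(t,x,\hat u),\qquad \hat u_j=-R_{jj}^{-1}B_j^T\nabla V_j,\\
V_i(T,x)=\tfrac12[x]^2_{Q_{if}},\qquad 1\le i\le N .
\end{cases}
\end{equation}
By completing the square in $u_i$, the first line of \eqref{HJB} is equivalent to the identities
\begin{equation}\label{square}
\partial_tV_i+\nabla V_i^Tf(t,x,u_i,\hat u_{-i})+g_i(t,x,u_i,\hat u_{-i})=\tfrac12[u_i-\hat u_i]^2_{R_{ii}}
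\quad\text{for all }u_i .
\end{equation}

\begin{lemma}\label{lm:verify}
Suppose $V\in C^1$ solves \eqref{HJB} and the strategies $\hat u_i$ are admissible. Then $\hat u$ is a feedback Nash equilibrium, and $J_i(t,x,\hat u)=V_i(t,x)$.
\end{lemma}

\begin{proof}
Under $(u_i,\hat u_{-i})$, equation \eqref{dyn} has a unique solution on $[t,T]$. Integrating \eqref{square} along it gives
$J_i(t,x,u_i,\hat u_{-i})=V_i(t,x)+\frac12\int_t^T[u_i-\hat u_i(\tau,X)]^2_{R_{ii}}d\tau$.
\end{proof}

Suppose each $V_i$ is a polynomial of degree at most two in $x$, with Hessian $P_i(t)$. Then \eqref{HJB} gives the Riccati equations
\begin{equation}\label{Ric}
-\dot P_i=P_i\bar A+\bar A^TP_i+Q_i+\sum_jK_j^TR_{ij}K_j,\qquad P_i(T)=Q_{if},
\end{equation}
where $K_j=R_{jj}^{-1}B_j^TP_j$ and $\bar A=A-\sum_jB_jK_j$. The lower order coefficients solve linear ODEs. Hence \eqref{HJB} has at most one solution of this form, and it has one exactly when \eqref{Ric} is solvable on $[0,T]$. We call it the \emph{Riccati solution} and denote it by $\bar V$, with strategies $\bar u$.

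\section{A necessary and sufficient condition for uniqueness}\label{sec:unique}

Let $M=(M_r)_{r\ge0}$ be a positive sequence such that $M_0=1$ and $M_r/r!$ is log-convex. Put $\mu_r=M_r/M_{r-1}$, so that $\mu_r/r$ is nondecreasing.

\begin{definition}
A function $V\in C^1([0,T]\times\R^d)$ is of class $M$ if all its $x$-derivatives are continuous in $(t,x)$ and, for each compact $\mathcal K\subset\R^d$, there is a constant $K$ with
\[
|\partial_x^\alpha V|\le K^{|\alpha|+1}M_{|\alpha|}\quad\text{on }[0,T]\times\mathcal K,\text{ for all }\alpha .
\]
The class is quasianalytic if $\sum_r1/\mu_r=\infty$.
\end{definition}

The choice $M_r=r!$ gives functions analytic in $x$, and $\mu_r=r\log(r+e)$ gives a larger quasianalytic class. The Gevrey class of order $\sigma>1$, with $M_r=(r!)^\sigma$, is not quasianalytic.

\begin{theorem}\label{thm:iff}
{\rm(i)} Suppose the class $M$ is quasianalytic. If the game \eqref{dyn}--\eqref{cost} has a Riccati solution, then it is the only solution of \eqref{HJB} of class $M$.

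{\rm(ii)} Suppose the class $M$ is not quasianalytic, and let $N\ge21$ and $T>0$. Then there is a game \eqref{dyn}--\eqref{cost} with $d=1$ that has a Riccati solution and a continuum of other solutions of class $M$. They give distinct feedback Nash equilibria with globally Lipschitz strategies.
\end{theorem}

Part (i) is proved in Appendix \ref{app}. Part (ii) is proved at the end of Section \ref{sec:cascade}.

\section{Dimension reduction}\label{sec:reduce}

Fix $N\ge21$ and $\epsilon\in(0,1/4]$, and put $\eta=7\epsilon/4$. We begin with a game having a scalar state and scalar controls:
\begin{equation}\label{scalar}
\dot y=\sum_jv_j,\qquad J_i=\int_t^T\sum_j\Big(\tfrac12R_{ij}v_j^2+m_{ij}(T-\tau)v_j\Big)d\tau ,
\end{equation}
where $R_{ii}=1$ and $m_{ii}=0$. In the backward time $s=T-t$, its HJB system is
\begin{equation}\label{red}
\partial_sw_i=\sum_j\Big(-w_i'w_j'+\tfrac12R_{ij}(w_j')^2-m_{ij}(s)w_j'\Big),\qquad w_i(0,\cdot)=0 .
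\end{equation}
The strategies are $v_j=-w_j'$, and the Riccati solution is $w=0$.

Label the first $21$ players by $(a,l)\in\mathbb Z_3\times\mathbb Z_7$, and let $\omega=e^{2\pi\ii/7}$. For $z=(F_a,G_a)_{a\in\mathbb Z_3}\in\C^6$, define the real linear forms
\[
E_{(a,l)}(z)=\re(\omega^lF_a+\omega^{3l}G_a).
\]
Put $E_j=0$ for the remaining players. We take
\begin{equation}\label{Rij}
R_{(a+1,l'),(a,l)}=1-\epsilon\cos\frac{2\pi(l'-4l)}7,
\end{equation}
and $R_{ij}=1$ for all other pairs. Let $\mathcal Q(z)\in\C^6$ have $F_{a+1}$-component $F_aG_a$ for each $a$, and zero $G$-components.

\begin{lemma}\label{lm:alg}
We have $\sum_jE_j=0$. For each $i$, the forms $E_j$, $j\ne i$, span the real dual of $\C^6$, and
\begin{equation}\label{quad}
\tfrac12\sum_jR_{ij}E_j(z)^2=\tfrac74|z|^2-\eta E_i(\mathcal Q(z)).
\end{equation}
\end{lemma}

\begin{proof}
The characters $l\mapsto\omega^{\pm l},\omega^{\pm3l}$ of $\mathbb Z_7$ are distinct and nontrivial. Thus $\sum_jE_j=0$, and $E_j(z)=0$ for all $j$ forces $z=0$. So the $E_j$ span the dual, and any one of them may be omitted. Next,
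\begin{align*}
E_{(a,l)}(z)^2={}&\tfrac12(|F_a|^2+|G_a|^2)+\re\big[\omega^{2l}(\overline{F_a}G_a+\tfrac12F_a^2)\big]\\
&+\re[\omega^{4l}F_aG_a]+\tfrac12\re[\omega^{6l}G_a^2].
\end{align*}
Summing over $l$ gives $\frac72(|F_a|^2+|G_a|^2)$. None of $0,2,6$ is congruent to $\pm4$ modulo $7$, and $4\not\equiv-4$. Hence summing against $\re\omega^{l'-4l}$ gives $\frac72\re(\omega^{l'}F_aG_a)$. These two sums yield \eqref{quad}.
\end{proof}

Let $\alpha_a,\beta_a,\gamma_a$, $a\in\mathbb Z_3$, be real continuous functions of $s$, and put $D=-\ii\partial_y$. For $Z(s,y)=(F_a,G_a)_{a\in\mathbb Z_3}$ we introduce the system
\begin{align}
\partial_sF_{a+1}&=\alpha_{a+1}DF_{a+1}+\eta\,(DF_a)(DG_a),\label{S1}\\
\partial_sG_a&=\beta_aDF_{a+2}+\gamma_aD\overline{F_{a+2}} .\label{S2}
\end{align}

\begin{lemma}\label{lm:lift}
There are functions $m_{ij}$, with $m_{ii}=0$, that are fixed linear combinations of the $\alpha_a,\beta_a,\gamma_a$ and have the following property. Let $Z\in C^1$ solve \eqref{S1}--\eqref{S2} with $Z(0,\cdot)=0$, and suppose $|Z'|$ does not depend on $y$. Then
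\begin{equation}\label{lift}
w_i=E_i(Z)+h(s),\qquad h(s)=\tfrac74\int_0^s|Z'|^2\,d\tau ,
\end{equation}
solves \eqref{red}.
\end{lemma}

\begin{proof}
Let $\mathcal M(s)$ be the real linear map of $\C^6$ given by
\[
(F_a,G_a)_a\mapsto\big(-\ii\alpha_aF_a,\ -\ii\beta_aF_{a+2}-\ii\gamma_a\overline{F_{a+2}}\big)_a .
\]
Since $(DF)(DG)=-F'G'$, the system \eqref{S1}--\eqref{S2} reads $\partial_sZ=\mathcal MZ'-\eta\mathcal Q(Z')$. By Lemma \ref{lm:alg}, we can choose $m_{ij}$, linearly in $\mathcal M$, so that $m_{ii}=0$ and $-\sum_jm_{ij}E_j=E_i\circ\mathcal M$.

Now $w_j'=E_j(Z')$, so $\sum_jw_j'=0$. By \eqref{quad}, the right hand side of \eqref{red} equals
$\frac74|Z'|^2+E_i(\mathcal MZ'-\eta\mathcal Q(Z'))$, which is $\partial_sw_i$.
\end{proof}

\section{Rescaling and the frequency cascade}\label{sec:cascade}

Let $\varphi=(1+\sqrt5)/2$. For $\kappa>0$, define the frequencies $k_n=\kappa\varphi^n$. They satisfy
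\begin{equation}\label{fib}
k_{n+1}=k_n+k_{n-1}.
\end{equation}
The construction depends on an integer $n_0\ge2$ and two sequences $\Theta_n,\tau_n$, $n\ge n_0-1$. We put $\theta_n=\varphi^{-n}\Theta_n$ and require
\begin{equation}\label{seq}
\begin{gathered}
\Theta_n\le\Theta_{n+1},\qquad\varphi^{n/2}\le\Theta_n\le\varphi^n,\qquad\tau_n\ge\varphi^{-n},\\
\textstyle\sum_n\tau_n<\infty,\qquad\theta_n/\tau_n\to0 .
\end{gathered}
\end{equation}
Let $s_n=\sum_{r\ge n}\tau_r$ and $I_n=[s_{n+1},s_n]$ for $n\ge n_0$. The subscripts of $F,G,\alpha,\beta,\gamma$ are always read modulo $3$.

\begin{proposition}\label{pr:cascade}
Under \eqref{seq}, there are continuous functions $\alpha_a,\beta_a,\gamma_a$ on $[0,\infty)$, independent of $\kappa$, and solutions $Z^\kappa$, $\kappa>0$, of \eqref{S1}--\eqref{S2} with the following properties.
\begin{itemize}
\item[(i)] The coefficients are smooth for $s>0$, and vanish at $s=0$ and for $s\ge s_{n_0}$. On $I_n$, their $r$th derivatives are bounded by $C_r\theta_n\tau_n^{-r-1}$, where $C_r$ depends only on $r$.
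\item[(ii)] $Z^\kappa(0,\cdot)=0$, and $|\partial_yZ^\kappa|$ does not depend on $y$. For $s\ge s_{n_0}$, the only nonzero components are
\[
F_\nu=\eta^{-1}\kappa^{-3}e^{-\kappa\Theta_{n_0-1}}e^{\ii k_\nu y},\qquad\nu=n_0,\ n_0-1 .
\]
\item[(iii)] On $I_n$, $|\partial_y^rZ^\kappa|\le C_\kappa k_{n+1}^re^{-\kappa\Theta_{n-1}}$, where $C_\kappa$ does not depend on $n$ or $r$.
\item[(iv)] $Z^\kappa$ is $C^\infty$ in $(s,y,\kappa)\in[0,\infty)\times\R\times(0,\infty)$. Fix $\kappa_0>0$ and a partial derivative in $(s,y,\kappa)$, of order $r\ge0$ in $\kappa$. This derivative of $Z^\kappa$ is bounded by $C(1+|y|)^re^{-\kappa/4}$ for $\kappa\ge\kappa_0$.
\end{itemize}
\end{proposition}

\begin{proof}
Step 1. We define the coefficients on $I_n$. Divide $I_n$ into three equal parts, numbered in the direction of increasing $s$. For $b=1,2,3$, let $\chi_b\ge0$ be a rescaled copy of a fixed smooth bump, supported in the interior of the $b$th part, with $\int\chi_b=1$. Then $|\chi_b^{(r)}|\le C_r\tau_n^{-r-1}$. Put
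\[
\delta_{n+1}=\Theta_n-2\Theta_{n-1},\qquad\delta_n=\Theta_n-\Theta_{n-1},\qquad\delta_{n-1}=2\Theta_n-\Theta_{n-1}.
\]
On $I_n$, with $\nu\in\{n-1,n,n+1\}$, set
\[
\gamma_{n+1}=\varphi^{-3n-1}\dot\chi_1,\qquad\alpha_\nu=\varphi^{-\nu}\delta_\nu\chi_2,\qquad\beta_n=-\varphi^{2-3n}\dot\chi_3 ,
\]
and let the other coefficients vanish. Set all coefficients to zero at $s=0$ and for $s\ge s_{n_0}$. We have $|\delta_\nu|\le2\Theta_n$ and $\varphi^{-3n}\tau_n^{-1}\le\theta_n$, which gives (i). Continuity at $s=0$ follows from $\theta_n/\tau_n\to0$.

Step 2. On $I_n$ we introduce real rescaled amplitudes $\Lambda_\nu(s)$ by
\begin{equation}\label{ansatz}
\begin{gathered}
F_\nu=\eta^{-1}\kappa^{-3}\Lambda_\nu e^{\ii k_\nu y},\qquad\nu=n-1,n,n+1,\\
G_{n+1}=\varphi^{-3n-1}\chi_1D\overline{F_n},\qquad G_n=-\varphi^{2-3n}\chi_3DF_{n-1},\qquad G_{n-1}=0 .
\end{gathered}
\end{equation}
By \eqref{fib} and the identities $k_{n+1}k_n^2=\kappa^3\varphi^{3n+1}$ and $k_nk_{n-1}^2=\kappa^3\varphi^{3n-2}$,
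\begin{align*}
\eta(DF_{n+1})(DG_{n+1})&=\eta^{-1}\kappa^{-3}\chi_1\Lambda_{n+1}\Lambda_ne^{\ii k_{n-1}y},\\
\eta(DF_n)(DG_n)&=-\eta^{-1}\kappa^{-3}\chi_3\Lambda_n\Lambda_{n-1}e^{\ii k_{n+1}y}.
\end{align*}
Since $F_{n+2}$ means $F_{n-1}$, equation \eqref{S1} becomes
\begin{equation}\label{ODE}
\begin{cases}
\dot\Lambda_{n+1}=\kappa\delta_{n+1}\chi_2\Lambda_{n+1}-\chi_3\Lambda_n\Lambda_{n-1},\\
\dot\Lambda_n=\kappa\delta_n\chi_2\Lambda_n,\\
\dot\Lambda_{n-1}=\kappa\delta_{n-1}\chi_2\Lambda_{n-1}+\chi_1\Lambda_{n+1}\Lambda_n .
\end{cases}
\end{equation}
For any solution of \eqref{ODE}, $F_n$ is constant in $s$ on the first part of $I_n$, and $F_{n-1}$ is constant in $s$ on the third part. Therefore \eqref{S2} holds as well.

Step 3. Write $\zeta_n=e^{-\kappa\Theta_n}$. Solve \eqref{ODE} with $(\Lambda_{n+1},\Lambda_n,\Lambda_{n-1})=(\zeta_n,\zeta_n,0)$ at $s=s_{n+1}$. Across the three parts of $I_n$, the values are successively
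\begin{equation}\label{table}
(\zeta_n,\zeta_n,0)\to(\zeta_n,\zeta_n,\zeta_n^2)\to(\zeta_{n-1}^2,\zeta_{n-1},\zeta_{n-1})\to(0,\zeta_{n-1},\zeta_{n-1}).
\end{equation}
The first part creates the frequency $k_{n-1}$, the second adjusts the amplitudes, and the third erases the frequency $k_{n+1}$.

Since $F_{n+1}$ means $F_{n-2}$, the value of $Z$ at the end of $I_n$ is exactly its value at the start of $I_{n-1}$. Near that junction $Z$ is constant in $s$, so the pieces join smoothly. We continue $Z$ as a constant in $s$ for $s\ge s_{n_0}$, where all coefficients and all $G_a$ vanish, and we put $Z(0,\cdot)=0$. At each time, every component is a multiple of a single exponential $e^{\ii ky}$ with $k$ real. This proves (ii).

Step 4. On each part of $I_n$, the solution of \eqref{ODE} has the form $\Lambda_\nu=\lambda(s)e^{-\kappa\vartheta(s)}$, with
\[
0\le\lambda\le1,\qquad\Theta_{n-1}\le\vartheta\le2\Theta_n .
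\]
The functions $\lambda,\vartheta$ do not depend on $\kappa$, and by \eqref{seq} their $r$th derivatives are $O(\varphi^{(r+1)n})$. Also $|G_a|\le C\kappa\max_\nu|F_\nu|$ by \eqref{ansatz} and \eqref{seq}. This gives (iii).

For $\kappa\ge\kappa_0$, the derivative considered in (iv) is bounded on $I_n$ by
\[
C(1+|y|)^r(\kappa\varphi^n)^Ce^{-\kappa\Theta_{n-1}}
\le C(1+|y|)^r\kappa^Ce^{-\kappa/2}\,\varphi^{Cn}\exp\big(-\tfrac12\kappa_0\varphi^{(n-1)/2}\big).
\]
Thus every derivative tends to zero as $s\to0$, locally uniformly in $(y,\kappa)$. This proves (iv), and shows that \eqref{S1}--\eqref{S2} also holds at $s=0$.
\end{proof}

Let $w^\kappa$ and $h^\kappa$ be defined from $Z^\kappa$ by \eqref{lift}. By Lemma \ref{lm:lift}, all the $w^\kappa$ solve the same system \eqref{red}. On bounded intervals of $s$ they inherit the bounds in (iv). By (ii), for $s\ge s_{n_0}$ the derivatives $\partial_yw^\kappa$ are not affine in $y$, and are different for different $\kappa$.

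\begin{proof}[Proof of Theorem \ref{thm:iff}--{\rm(ii)}]
Define $\Omega(k)=\sum_{r\ge1}\log^+(k/\mu_r)$. Then $k^r\le M_re^{\Omega(k)}$ for all $r\ge0$. Take
\[
\Theta_n=\Omega(\varphi^n)+\varphi^{n/2}.
\]
We have $\sum_n\varphi^{-n}\log^+(\varphi^n/\mu)\le C/\mu$ for every $\mu>0$. Since $\sum_r1/\mu_r<\infty$, it follows that $\sum_n\theta_n<\infty$.

Put $\rho_n=\sum_{r\ge n}\theta_r$ and $\tau_n=\theta_n/\sqrt{\rho_n}$. Then $\tau_n\le2(\sqrt{\rho_n}-\sqrt{\rho_{n+1}})$ and $\theta_n/\tau_n=\sqrt{\rho_n}\to0$. For large $n$ we also have $\tau_n\ge\theta_n\ge\varphi^{-n/2}$ and $\theta_n\le1$. So \eqref{seq} holds, with $s_{n_0}<T$, when $n_0$ is large.

For $\kappa\ge1$, Proposition \ref{pr:cascade}--(iii) gives
\[
|\partial_y^rZ^\kappa|\le C_\kappa(\kappa\varphi^2)^r\varphi^{(n-1)r}e^{-\Omega(\varphi^{n-1})}\le C_\kappa(\kappa\varphi^2)^rM_r
\]
on every $I_n$, and hence for all $s$. Thus $w^\kappa$ is of class $M$, with bounded first and second derivatives in $y$. Lemma \ref{lm:verify}, applied to the game \eqref{scalar}, completes the proof.
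\end{proof}

\section{Nonlinear equilibria for games in standard form}\label{sec:main}

We now transfer these solutions to a game in standard form. Player $j$ has a state $(p_j,q_j)\in\R^2$ and a scalar control, with
\begin{equation}\label{dyn2}
\dot p_j=q_j+\lambda,\qquad\dot q_j=u_j .
\end{equation}
With $R_{ij}$ from \eqref{Rij}, the running cost of player $i$ is
\begin{equation}\label{cost2}
g_i=\sum_j\Big[\tfrac12R_{ij}(u_j^2+p_j^2+2q_j^2)-\pi_{ij}(t)p_jq_j-\tfrac12\dot\pi_{ij}(t)p_j^2\Big],
\end{equation}
and the terminal cost is $\sum_jR_{ij}(p_j^2+p_jq_j+q_j^2)$.

We consider two versions. In the \emph{affine game}, $\lambda=1$ and the state space is $\R^{2N}$. In the \emph{homogeneous game}, $\lambda$ is an additional state with $\dot\lambda=0$, so that $c=0$ in \eqref{dyn}.

If $|\pi_{ij}|,|\dot\pi_{ij}|\le\epsilon\le1/4$, both games are in standard form, and all weights of the affine game are positive definite. For $\epsilon=0$ and $\pi=0$, the players would share one strictly convex cost.

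\begin{theorem}\label{thm:main}
Let $N\ge21$, $T>0$, $\epsilon\in(0,1/4]$ and an integer $r_0\ge1$ be given. There are $\pi_{ij}\in C^\infty([0,T])$ with $\|\pi_{ij}\|_{C^{r_0}}\le\epsilon$ for which the following hold.
\begin{itemize}
\item[(i)] In both games, the Riccati equations \eqref{Ric} have a solution on $[0,T]$.
\item[(ii)] For the affine game, \eqref{HJB} has further solutions $V^\kappa\in C^\infty$, $\kappa>0$. They give distinct feedback Nash equilibria, none of which is affine. All derivatives of $V^\kappa-\bar V$ are bounded, so the strategies are globally Lipschitz. Each $V^\kappa$ is Gevrey of every order $\sigma>1$ in the state.
\item[(iii)] The excess cost $\sum_i(V_i^\kappa-\bar V_i)(0,x)$ does not depend on $x$, and takes every value in $(0,\infty)$ as $\kappa$ varies. As $\kappa\to0$, each player's excess cost tends to infinity, uniformly in $x$.
\item[(iv)] The homogeneous game also has a continuum of $C^\infty$ nonlinear feedback Nash equilibria. Their strategies differ from $\bar u$ by bounded functions, are globally Lipschitz in $(p,q)$, and agree with those in {\rm(ii)} at $\lambda=1$.
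\end{itemize}
\end{theorem}

The proof rests on the next lemma. In it, a dot over a function of the state denotes the derivative along \eqref{dyn2}, for arbitrary controls.

\begin{lemma}\label{lm:normal}
Let $b_{ij}\in C^\infty([0,T])$ be flat at $T$, and let $\pi_{ij}=\ddot b_{ij}-2\dot b_{ij}+b_{ij}$. There are quadratic forms $\bar V_i$ and linear forms $\bar u_j,y$ in $(p,q,\lambda)$, with coefficients smooth in $t$, such that $\bar V_i(T)$ is the terminal cost and, with $v_j=u_j-\bar u_j$,
\begin{equation}\label{normal}
\dot y=e^t\sum_jv_j,\qquad\dot{\bar V}_i+g_i=\sum_j\Big(\tfrac12R_{ij}v_j^2+\lambda b_{ij}v_j\Big).
\end{equation}
\end{lemma}

\begin{proof}
Consider one player and omit the index. Let $\ell_0,\ell_1,\ell_2$ vanish at $T$ and solve
\[
\dot\ell_1=\ell_2-2,\qquad\dot\ell_2=2\ell_2-\ell_1-1,\qquad\dot\ell_0=\tfrac12\ell_2^2-\ell_1 .
\]
Put $\bar u=-(p+2q+\lambda\ell_2)$, $v=u-\bar u$, and
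\[
\Phi=p^2+pq+q^2+\lambda(\ell_1p+\ell_2q)+\lambda^2\ell_0 .
\]
Expanding both sides shows that
\begin{equation}\label{id1}
\dot\Phi+\tfrac12(u^2+p^2+2q^2)=\tfrac12v^2 .
\end{equation}
For $b$ flat at $T$ and $\pi=\ddot b-2\dot b+b$, we have
\begin{align*}
\tfrac d{dt}\big(\tfrac12\pi p^2\big)&=\tfrac12\dot\pi p^2+\pi pq+\lambda\pi p,\\
\tfrac d{dt}\big(bq+(2b-\dot b)p\big)&=bv-\pi p-\lambda(b\ell_2-2b+\dot b).
\end{align*}
Hence the quadratic form
\[
\Psi^b=\tfrac12\pi p^2+\lambda\big(bq+(2b-\dot b)p\big)-\lambda^2\int_t^T(b\ell_2-2b+\dot b)\,d\tau
\]
vanishes at $T$ and satisfies
\begin{equation}\label{id2}
\dot\Psi^b-\pi pq-\tfrac12\dot\pi p^2=\lambda bv .
\end{equation}
Finally, $\frac d{dt}\big(e^t(p+q)\big)=e^tv+\lambda e^t(1-\ell_2)$. We now set
\begin{align*}
\bar V_i&=\sum_j\big(R_{ij}\Phi+\Psi^{b_{ij}}\big)(t,p_j,q_j,\lambda),\\
y&=e^t\sum_j(p_j+q_j)+N\lambda\int_t^Te^\tau(1-\ell_2)\,d\tau .
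\end{align*}
Summing \eqref{id1} and \eqref{id2} over $j$ gives \eqref{normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Step 1. Take $\tau_n=n^{-2}$ and $\Theta_n=\varphi^ne^{-\sqrt n}$. Then \eqref{seq} holds for large $n_0$. By Proposition \ref{pr:cascade}--(i), the $r$th derivative of $m_{ij}$ is $O(n^{2r+2}e^{-\sqrt n})$ on $I_n$. So $m_{ij}$ is $C^\infty$ and flat at $0$, and each of its $C^r$ norms tends to zero as $n_0\to\infty$.

Put
\[
s(t)=\tfrac12(e^{2T}-e^{2t}),\qquad S=s(0),\qquad b_{ij}(t)=e^tm_{ij}(s(t)),
\]
and define $\pi_{ij}$ as in Lemma \ref{lm:normal}. Fix $n_0$ so large that $s_{n_0}<S$ and $\|\pi_{ij}\|_{C^{r_0}}\le\epsilon$. Since $b_{ii}=0$ and $R_{ii}=1$, \eqref{normal} shows that $(\bar V,\bar u)$ satisfies \eqref{square}. This proves (i).

Step 2. For $\lambda\ne0$, write $w=w^\kappa$ and define
\begin{equation}\label{Vkappa}
V_i=\bar V_i+\lambda^2w_i\big(s(t),y/\lambda\big),\qquad\hat v_i=-\lambda e^tw_i'\big(s(t),y/\lambda\big),\qquad\hat u_i=\bar u_i+\hat v_i .
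\end{equation}
Suppose $v_j=\hat v_j$ for $j\ne i$. By \eqref{normal} and $\dot s=-e^{2t}$,
\[
\dot V_i+g_i=\tfrac12(v_i-\hat v_i)^2+\lambda^2e^{2t}\Big[-\partial_sw_i+\sum_j\Big(-w_i'w_j'+\tfrac12R_{ij}(w_j')^2-m_{ij}w_j'\Big)\Big].
\]
The bracket vanishes by \eqref{red}. So \eqref{square} holds, and $V_i(T)=\bar V_i(T)$.

Take $\lambda=1$ and call this solution $V^\kappa$. All derivatives of $V^\kappa-\bar V$ are bounded by Proposition \ref{pr:cascade}--(iv), so Lemma \ref{lm:verify} applies. At $t=0$ the strategies are not affine, and they differ for different $\kappa$.

For fixed $\kappa$ and $\sigma>1$, we have $\kappa\Theta_{n-1}\ge k_{n+1}^{1/\sigma}-C$ for all $n\ge n_0$. Moreover,
\[
\sup_{k>0}k^re^{-k^{1/\sigma}}=(\sigma r/e)^{\sigma r}\le\sigma^{\sigma r}(r!)^\sigma .
\]
The Gevrey bounds follow from Proposition \ref{pr:cascade}--(iii). This proves (ii).

Step 3. Since $\sum_iE_i=0$, the total excess cost is $Nh^\kappa(S)$. It is continuous in $\kappa$ and tends to zero as $\kappa\to\infty$. By Proposition \ref{pr:cascade}--(ii),
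\[
h^\kappa(S)\ge(S-s_{n_0})\,\eta^{-2}\kappa^{-4}e^{-2\kappa\Theta_{n_0-1}},\qquad|E_i(Z^\kappa(S,y))|\le\eta^{-1}\kappa^{-3}.
\]
Letting $\kappa\to0$ proves (iii).

Step 4. In the homogeneous game, $\lambda$ is constant along every trajectory. The calculation in Step 2 therefore remains valid when $\kappa$ depends on $\lambda$. Given $\kappa_0>0$, use \eqref{Vkappa} with
\[
\kappa(\lambda)=\frac{\kappa_0}{1-4(\lambda-1)^2}\qquad\text{for }|\lambda-1|<\tfrac12 ,
\]
and put $(V,\hat u)=(\bar V,\bar u)$ for all other $\lambda$. Every derivative of $\kappa(\lambda)$ is bounded by a constant times a power of $\kappa(\lambda)$. By Proposition \ref{pr:cascade}--(iv), all derivatives of $V-\bar V$ tend to zero, locally uniformly, as $|\lambda-1|\uparrow\frac12$. Thus $V$ is $C^\infty$.

The same estimate bounds $\hat v_i$ and its derivatives in $(p,q)$. So $\hat u$ is admissible, and Lemma \ref{lm:verify} proves (iv).
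\end{proof}

\begin{remark}
In these equilibria $\sum_j\hat v_j=0$, so the aggregate $y$ follows the same path as in the Riccati equilibrium. The players' extra efforts cancel each other. Nevertheless, a player who withholds effort moves $y$, and by the proof of Lemma \ref{lm:verify} is strictly worse off.
\end{remark}

\section{An example with controlled diffusion}\label{sec:stoch}

The model of \cite{HY21} has a common noise whose intensity depends on the players' average control. With noise of this kind, the Fourier reduction gives an explicit example with constant coefficients. Let $N\ge3$, read the indices modulo $N$, and let $W$ be a scalar Brownian motion. Consider
\begin{equation}\label{sgame}
dX=\Big(1+\sum_ju_j\Big)dW,\qquad J_i=\tfrac12\,\mathbb E\int_t^T\sum_j\big(u_j+m_{ij}(X)\big)^2d\tau .
\end{equation}
Here $m_{ii}=0$, $m_{i,i\pm1}(x)=-1\pm x$, and $m_{ij}=-1$ for all other $j$. A player may deviate to any progressively measurable, square integrable control.

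Put $\omega=e^{2\pi\ii/N}$, $\rho=2\sin(2\pi/N)$ and $s=T-t$. Define
\[
\Sigma(s)=\frac1{1+2Ns},\qquad k(s)=-\frac{2N}{\rho\log(1+2Ns)},\qquad a(s)=-\int_s^T\Sigma\Big(1-\frac\Sigma2\Big)k^2\,d\tau .
\]
For $z\in\C$, let $F(s,x)=z\,e^{a(s)+\ii k(s)x}$ for $s>0$, and $F(0,x)=0$.

\begin{theorem}\label{thm:stoch}
For all sufficiently small $|z|$, the strategies
\[
\hat u_i(t,x)=-\Sigma(s)\big[2s+\re\big(\omega^iF''(s,x)\big)\big]
\]
form a feedback Nash equilibrium of \eqref{sgame}. They are $C^\infty$ on $[0,T]\times\R$ and satisfy $|\partial_x^r\hat u_i|\le C^{r+1}r!$ for all $r\ge0$. The choice $z=0$ gives the equilibrium with quadratic value functions, and every $z\ne0$ gives a nonlinear one. In all cases the equilibrium volatility is $\Sigma(s)\ge(1+2NT)^{-1}$.
\end{theorem}

\begin{proof}
The frequency solves the Riccati equation $\dot k=\rho\Sigma k^2$, and $|k(s)|\sim1/(\rho s)$ as $s\to0$. Since $\Sigma\le1$, we have $\dot a\ge\dot k/(2\rho)$. Hence $|F|\le C|z|e^{-|k|/(2\rho)}$. It follows that $F$ is smooth and flat at $s=0$, with $|\partial_x^rF|\le C|z|(2\rho)^rr!$. The equations for $k$ and $a$ give
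\begin{equation}\label{Feq}
\partial_sF=\Sigma\big(\tfrac12\Sigma-1-\ii\rho x\big)F''.
\end{equation}

Define $V_i=sx^2+\re(\omega^iF)+h(s)$, where $h(0)=0$ and
\[
\dot h=(2N-1)s\Sigma+\tfrac12(N-1)+\tfrac N4\Sigma^2|F''|^2 .
\]
This makes sense because $|F''|$ does not depend on $x$. Then $\hat u_i=-\Sigma V_i''$ and $1+\sum_j\hat u_j=\Sigma$. We have $\sum_j\omega^j=\sum_j\omega^{2j}=0$, and
\[
\sum_jm_{ij}=1-N,\qquad\sum_jm_{ij}^2=N-1+2x^2,\qquad\sum_jm_{ij}\omega^j=\omega^i(1+\ii\rho x).
\]
Therefore
\begin{align*}
\tfrac12\sum_j\hat u_j^2&=2Ns^2\Sigma^2+\tfrac N4\Sigma^2|F''|^2,\\
\sum_jm_{ij}\hat u_j&=2(N-1)s\Sigma-\Sigma\re\big[\omega^i(1+\ii\rho x)F''\big].
\end{align*}
Together with \eqref{Feq}, these identities give
\[
\partial_sV_i=\tfrac12\Sigma^2V_i''+\tfrac12\sum_j(\hat u_j+m_{ij})^2 .
\]

Now let player $i$ use $u_i=\hat u_i+\xi$. The volatility becomes $\Sigma+\xi$, and
\[
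\tfrac12(\Sigma+\xi)^2V_i''+\tfrac12(\hat u_i+\xi)^2=\tfrac12\Sigma^2V_i''+\tfrac12\hat u_i^2+\tfrac12(1+V_i'')\xi^2 .
\]
The other players' strategies are bounded and Lipschitz. So the state equation has a unique solution, with $\mathbb E\sup_\tau X(\tau)^2<\infty$. It\^o's formula and localization yield
\[
J_i(t,x,u_i,\hat u_{-i})=V_i+\tfrac12\,\mathbb E\int_t^T(1+V_i'')\xi^2\,d\tau .
\]
For small $|z|$ we have $|F''|\le\frac12$, so $1+V_i''\ge\frac12$. Thus $\xi=0$ is the best response.
\end{proof}

\begin{remark}
Theorem \ref{thm:iff}--(i) therefore has no counterpart for controlled diffusions, even in the analytic class. The cost in \eqref{sgame} contains the other players' controls, so this game lies outside the cost class of \cite{HY21}.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Solvability of the coupled Riccati equations does not imply uniqueness of the feedback Nash equilibrium in a finite horizon LQ game. This remains so for positive definite weights and smooth, globally Lipschitz strategies, and the other equilibria can be arbitrarily costly. For deterministic games with continuous coefficients, quasianalyticity of the value functions is the exact Denjoy--Carleman condition for uniqueness. Deterministic games with constant coefficients, two-player games, and games without cross weights are left for further study.

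\appendix
\section{}\label{app}

\begin{proof}[Proof of Theorem \ref{thm:iff}--{\rm(i)}]
Let $V$ be a solution of class $M$, and put $w(s,x)=(V-\bar V)(T-s,x)$. The right hand side of \eqref{HJB} is a polynomial of degree two in $(x,\nabla V)$, and $\nabla\bar V$ is affine in $x$. Hence
\begin{equation}\label{weq}
\partial_sw=\mathcal A(s,x)\nabla w+\mathcal B(s)[\nabla w,\nabla w],\qquad w(0,\cdot)=0,
\end{equation}
where $\mathcal A$ is affine in $x$, $\mathcal B$ is bilinear, and both are continuous in $s$.

Step 1. Fix $x_*\in\R^d$. Since $w$ is of class $M$, we can choose $K$ and $C_0$ so that
\[
y_r(s):=\max_{i,\,|\alpha|=r}\frac{|\partial_x^\alpha w_i(s,x_*)|}{K^rM_r}\le C_0e^{-r}\qquad\text{for all }r\ge0,\ s\in[0,T].
\]
Put $a_r=M_r/r!$. Log-convexity gives $a_{l+1}a_{r+1-l}\le a_1a_{r+1}$ for $0\le l\le r$, and so
\[
\binom rlM_{l+1}M_{r+1-l}\le(l+1)M_1M_{r+1}.
\]
We also have $r\le\mu_{r+1}/\mu_1$. Integrate \eqref{weq} in $s$, differentiate in $x$, and apply Leibniz's rule. For $0\le s'\le s\le T$ we obtain
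\[
y_r(s)\le y_r(s')+C\mu_{r+1}\int_{s'}^s\Big(y_{r+1}+y_r+\sum_{l=0}^r(l+1)y_{l+1}y_{r+1-l}\Big)d\tau ,
\]
with $C$ independent of $r$.

Let $Y_q=\sum_{r\le q}y_r$. The sequence $\mu_r$ is increasing, and $\sum_l(l+1)y_{l+1}$ is bounded. Summing over $r\le q$ therefore gives
\[
Y_q(s)\le Y_q(s')+C_1\mu_{q+1}\int_{s'}^sY_{q+1}\,d\tau ,
\]
with $C_1>0$ independent of $q$. Since $Y_{q+1}\le Y_q+C_0e^{-q}$, Gr\"onwall's lemma yields
\begin{equation}\label{gron}
Y_q(s)+C_0e^{-q}\le\big(Y_q(s')+C_0e^{-q}\big)e^{C_1\mu_{q+1}(s-s')}.
\end{equation}

Step 2. Define $c_1>0$ by $e^{C_1c_1}=2/(1+e^{-1})$. Fix an integer $L$, and put
\[
t_q=\min\Big(T,\ c_1\sum_{r=q}^L\frac1{\mu_{r+1}}\Big),\qquad0\le q\le L+1 .
\]
We claim that $Y_q\le C_0e^{-q}$ on $[0,t_q]$. For $q=L+1$ this holds because $t_{L+1}=0$ and $w(0,\cdot)=0$.

Suppose it holds for $q+1$. Then $Y_q\le Y_{q+1}\le C_0e^{-q-1}$ on $[0,t_{q+1}]$. On $[t_{q+1},t_q]$, \eqref{gron} gives
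\[
Y_q+C_0e^{-q}\le C_0e^{-q}(1+e^{-1})e^{C_1c_1}=2C_0e^{-q}.
\]
This proves the claim.

Since $\sum_r1/\mu_r=\infty$, for each fixed $q$ we have $t_q=T$ once $L$ is large. Thus $y_0\le Y_q\le C_0e^{-q}$ on $[0,T]$ for every $q$, and $w(\cdot,x_*)=0$. As $x_*$ was arbitrary, $V=\bar V$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba53} T. Bang. The theory of metric spaces applied to infinitely differentiable functions. \emph{Math. Scand.}, 1:137--152, 1953.

\bibitem{B77} T. Ba\c{s}ar. Informationally nonunique equilibrium solutions in differential games. \emph{SIAM J. Control Optim.}, 15:636--660, 1977.

\bibitem{BO99} T. Ba\c{s}ar and G. J. Olsder. \emph{Dynamic Noncooperative Game Theory}. SIAM, Philadelphia, 2nd edition, 1999.

\bibitem{Be73} C. H. Bennett. Logical reversibility of computation. \emph{IBM J. Res. Develop.}, 17:525--532, 1973.

\bibitem{Br11} A. Bressan. Noncooperative differential games. \emph{Milan J. Math.}, 79:357--427, 2011.

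\bibitem{BS04} A. Bressan and W. Shen. Semi-cooperative strategies for differential games. \emph{Internat. J. Game Theory}, 32:561--593, 2004.

\bibitem{CJ26} A. Cohen and J. Jian. Quantitative comparison of closed- and open-loop linear-quadratic $N$-player differential games. arXiv:2609.06233, 2026.

\bibitem{CP25} M. P. Coiculescu and S. Palasek. Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data. arXiv:2503.14699, 2025.

\bibitem{E05} J. Engwerda. \emph{LQ Dynamic Optimization and Differential Games}. Wiley, Chichester, 2005.

\bibitem{H75} L. H\"ormander. Non-uniqueness for the Cauchy problem. In \emph{Fourier Integral Operators and Partial Differential Equations}, Lecture Notes in Math. 459, pages 36--72. Springer, 1975.

\bibitem{HY21} M. Huang and X. Yang. Linear quadratic mean field games: Decentralized $O(1/N)$-Nash equilibria. arXiv:2107.09168, 2021.

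\bibitem{HZ20} M. Huang and M. Zhou. Linear quadratic mean field games: Asymptotic solvability and relation to the fixed point approach. \emph{IEEE Trans. Automat. Control}, 65:1397--1412, 2020.

\bibitem{L71} D. L. Lukes. Equilibrium feedback control in linear games with quadratic costs. \emph{SIAM J. Control}, 9:234--252, 1971.

\bibitem{M93} G. M\'etivier. Counterexamples to Holmgren's uniqueness for analytic non linear Cauchy problems. \emph{Invent. Math.}, 112:217--222, 1993.

\bibitem{PC79} G. P. Papavassilopoulos and J. B. Cruz, Jr. On the uniqueness of Nash strategies for a class of analytic differential games. \emph{J. Optim. Theory Appl.}, 27:309--314, 1979.

\bibitem{P61} A. Pli\'s. A smooth linear elliptic differential equation without any solution in a sphere. \emph{Comm. Pure Appl. Math.}, 14:599--617, 1961.

\bibitem{R26} D. F. Redaelli. Long-time and large-population limits of displacement monotone linear-quadratic Nash systems. arXiv:2609.31091, 2026.

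\bibitem{SH69} A. W. Starr and Y. C. Ho. Nonzero-sum differential games. \emph{J. Optim. Theory Appl.}, 3:184--206, 1969.

\bibitem{T16} T. Tao. Finite time blowup for an averaged three-dimensional Navier--Stokes equation. \emph{J. Amer. Math. Soc.}, 29:601--674, 2016.

\bibitem{TM90} S. Tsutsui and K. Mino. Nonlinear strategies in dynamic duopolistic competition with sticky prices. \emph{J. Econom. Theory}, 52:136--161, 1990.

\end{thebibliography}

\end{document}
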